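\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Shear-thinning flows with large data]{Steady flows of a shear-thinning fluid\\ with arbitrarily large inflow and outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stationary motion of an incompressible fluid whose stress grows like $|Du|^{p-1}$ with $p<2$. When the fluid crosses the boundary, Hopf's extension gives no a priori bound, and the available existence results require small data. We remove this restriction in planar domains for $1+1/\sqrt2<p<2$, assuming that the net flux through each boundary component vanishes. The proof rests on a solenoidal extension confined to a thin strip around some streamlines of the unknown solution. The same construction yields axisymmetric flows in space for $(9+\sqrt{33})/8<p<2$ and flows with any flux in an unbounded planar channel. As an application, we prove that a power-law fluid can flow past a planar obstacle, with prescribed velocity at infinity, at every Reynolds number.\\
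\textbf{Mathematics Subject Classification:} 35Q35, 76A05, 76D03.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain with boundary components $\Gamma_0,\dots,\Gamma_n$, for instance a portion of a channel containing $n$ bodies. A fluid enters and leaves $\Omega$ with a given velocity $a$, and its steady motion obeys
\begin{equation}\label{pb}
-\nabla\cdot S(x,Du)+\varrho\,u\cdot\nabla u+\nabla\pi=f,\quad \nabla\cdot u=0\quad\mbox{in }\Omega,\qquad u_{|\partial\Omega}=a .
\end{equation}
Here $u$ is the velocity, $Du$ its symmetric gradient, $\pi$ the pressure, and $\varrho\ge0$ plays the role of the Reynolds number. The models for the viscous stress are the power law and the Carreau law,
$$S=|Du|^{p-2}Du,\qquad S=(1+|Du|^2)^{\frac{p-2}2}Du .$$
For $p=2$ they give the Navier-Stokes equations. For $p<2$ the viscosity decreases with the shear rate, as in blood and in polymer solutions, and the fluid is called shear-thinning.

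If $a=0$, convection does no work and \eqref{pb} is solvable for all forces \cite{Lions,FMS}. If $a\ne0$, one subtracts from $u$ a solenoidal extension of $a$. The energy balance then contains a convective term which is \emph{quadratic} in $u$, whereas the dissipation has order $p$. For $p>2$ the dissipation prevails. For $p=2$ the two terms have the same order, and the constructions of Leray and Hopf \cite{Leray,Galdi} apply if
\begin{equation}\label{flux}
\int_{\Gamma_i}a\cdot\mathbf n=0\qquad(i=0,\dots,n).
\end{equation}
For $p<2$ no small constant in front of the quadratic term can restore coercivity. The existence results that we know in this range need either small data or a velocity tangent to the boundary, see \cite{BM,Lan,Sin,JR}. Je\ss berger and R\r{u}\v{z}i\v{c}ka \cite{JR} also showed that smallness cannot be avoided in their framework of pseudomonotone operators. Whether large inflows admit a steady state has remained open, as far as we know, for every $p<2$, even in a disk.

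We show that, under \eqref{flux}, \emph{no smallness is needed} if
\begin{equation}\label{range}
1+\tfrac1{\sqrt2}<p<2 .
\end{equation}
If $\Omega$ is simply connected, \eqref{flux} is just the condition imposed by incompressibility.

Our starting point is a device of Bocchi and Gazzola \cite{BG}. To control a Navier-Stokes flow around a body close to a wall, they cut off the stream function of the data across a thin strip. They estimate the convective term through the thinness of the strip, and they choose its width according to the gap. In their problem the strip is dictated by the geometry. We let it be dictated by the \emph{solution}: if $u=\nabla^\perp\psi$, the cut-off is a function of $\psi$. It is then constant along the streamlines, so that the most dangerous part of the convective term vanishes identically. What remains has order strictly less than $2$, once the width of the strip is tuned to the size of $u$.

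In Section \ref{sec-bvp} we state the existence result, Theorem \ref{main}, and the properties of the extension, Theorem \ref{ext}. They are proved in Sections \ref{sec-main} and \ref{sec-ext}, respectively. The cancellation that we exploit is a form of Bernoulli's law. For the Navier-Stokes equations, this law and the level sets of $\psi$ were used by Amick \cite{Amick} and by Korobkov, Pileckas and Russo \cite{KPR} to dispense with \eqref{flux}; see \cite{Zhang} for Lipschitz domains. Those proofs start from an energy balance between two quadratic terms, which is not available for $p<2$.

Section \ref{sec-axi} deals with axisymmetric flows in three dimensions. In Section \ref{sec-channel} we prescribe an arbitrary flux in an unbounded channel. This problem was solved by Ladyzhenskaya and Solonnikov \cite{LS} for $p=2$ (see \cite{GKRS} for sources and sinks) and by Dias and Santos \cite{DS} for $p>2$.

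As an application, in Section \ref{sec-obstacle} we consider the flow past an obstacle in the whole plane. For the Navier-Stokes equations it is a classical open question whether the velocity at infinity can be prescribed at large Reynolds numbers, see \cite{KR,GKR}. Galdi and Grisanti \cite{GG} gave a positive answer for shear-thinning laws which retain a Newtonian viscosity at high shear rates, so that Hopf's extension is still effective. We give a positive answer for the pure power law in the range \eqref{range}.

\section{The boundary-value problem}\label{sec-bvp}

We write $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\omega=\partial_1u_2-\partial_2u_1$, $p'=\frac p{p-1}$ and $p^*=\frac{2p}{2-p}$. By \eqref{range},
$$2<p'<2p<2p'<p^*,$$
so that on bounded Lipschitz domains $W^{1,p}$ is compactly embedded in $L^{2p'}$.

The stress $S(x,D)$ maps symmetric matrices to symmetric matrices. It is measurable in $x\in\R^2$ and continuous in $D$, and for some $\nu,\Lambda>0$ it satisfies
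\begin{gather}
S(x,D):D\ge\nu|D|^p-\Lambda,\qquad |S(x,D)|\le\Lambda(1+|D|^{p-1}),\label{S1}\\
\big(S(x,D)-S(x,E)\big):(D-E)>0\qquad\mbox{if }D\ne E.\label{S2}
\end{gather}
We assume that $f\in W^{-1,p'}(\Omega)$ and that
\begin{equation}\label{data}
a\in H^{1/2}(\partial\Omega),\qquad\mbox{or merely}\quad a\in W^{1-1/p,p}(\partial\Omega)\ \mbox{ if }p>\tfrac74 .
\end{equation}
Thanks to \eqref{flux}, we may extend $a$ to $\R^2$ and correct the divergence separately in $\Omega$, in each hole and in an outer collar \cite[Section III.3]{Galdi}. Hence $a$ is the trace of a compactly supported solenoidal field $A\in W^{1,p}(\R^2)\cap L^r(\R^2)$, where
\begin{equation}\label{r}
p^*\le r\le\infty,\qquad \frac pr<2p^2-4p+1 .
\end{equation}
Indeed, $2p^2-4p+1>0$ by \eqref{range}. In the first case of \eqref{data} we have $A\in H^1$, so any large finite $r$ will do. In the second case we take $r=p^*$, which satisfies \eqref{r} exactly when $p>7/4$. If $a$ is Lipschitz, we may take $r=\infty$. Define $m$ and $\sigma$ by
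\begin{equation}\label{sigma}
\frac1m=\frac1{p'}-\frac1r,\qquad \sigma=2-\frac{p}{m(2p-1)} .
\end{equation}
Since $r\ge p^*$ and $p>5/3$, we have $p'\le m\le2p$. The last inequality in \eqref{r} is equivalent to $\sigma<p$, and therefore
$$1<\sigma<p .$$

\begin{definition}\label{def}
Let $V(\Omega)=\{\varphi\in W^{1,p}_0(\Omega):\nabla\cdot\varphi=0\}$. A weak solution to \eqref{pb} is a field $u\in A+V(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega S(x,Du):D\varphi+\varrho\int_\Omega(u\cdot\nabla u)\cdot\varphi=\langle f,\varphi\rangle\qquad\forall\varphi\in V(\Omega).
\end{equation}
\end{definition}

A pressure $\pi\in L^{p'}(\Omega)$ is then recovered in the usual way. Since $u\cdot\nabla u=\nabla\cdot(u\otimes u)=\omega u^\perp+\frac12\nabla|u|^2$, we have
\begin{equation}\label{lamb}
\int_\Omega(u\cdot\nabla u)\cdot\varphi=-\int_\Omega u\otimes u:\nabla\varphi=\int_\Omega\omega\,u^\perp\cdot\varphi\qquad\forall\varphi\in V(\Omega).
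\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{flux}, \eqref{range} and \eqref{S1}--\eqref{data}. Then \eqref{pb} admits a weak solution for every $\varrho\ge0$ and every $f\in W^{-1,p'}(\Omega)$. Moreover, all weak solutions satisfy
\begin{equation}\label{bound}
\|u\|_{W^{1,p}(\Omega)}\le C(1+\varrho)^{\frac1{p-\sigma}},
\end{equation}
where $C$ depends only on $\Omega,p,r,\nu,\Lambda,a,f$.
\end{theorem}

The proof requires an extension which is small in norm compared with $u$ and which produces a convective term of order less than $p$. It is provided by the next statement, in which $\psi$ need not solve any equation.

\begin{theorem}\label{ext}
Assume \eqref{range} and \eqref{r}. Let $O\subset\R^2$ be a bounded open rectangle and let $\Psi\in W^{2,p}(O)$ have compact support, with $\nabla\Psi\in L^r(O)$. Let $M\ge0$ and let $n\ge0$ be an integer. There exists $C>0$, depending only on these data, with the following property.

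Let $\psi\in W^{2,p}(O)$, $c_0,\dots,c_n\in\R$ and $0<\delta\le(2M+2)^{-2}$, and put
$$u=\nabla^\perp\psi,\qquad N=1+\|u\|_{W^{1,p}(O)} .$$
Then there exists $\chi\in C^\infty_c(\R)$, equal to $1$ on each interval $[c_i-M-1,c_i+M+1]$, such that the solenoidal field $W=\nabla^\perp\big(\chi(\psi)\Psi\big)$ satisfies
\begin{equation}\label{W}
\|W\|_{W^{1,p}(O)}\le C(1+\delta N),\qquad \int_O|\omega\,u^\perp\cdot W|\le\frac C\delta\,N^\sigma .
\end{equation}
\end{theorem}

\begin{remark}
If $r=\infty$, then $\sigma=\frac{3p-1}{2p-1}$, and $\sigma<p$ is equivalent to $p>1+1/\sqrt2$. This is the origin of \eqref{range}, and we do not claim that the threshold is optimal. Smaller exponents, nonzero fluxes in \eqref{flux} and three-dimensional flows without symmetry are not covered by this paper.
\end{remark}

\section{Proof of Theorem \ref{ext}}\label{sec-ext}

Recall that $\psi$ is continuous and that $\|u\|_{L^{2p}(O)}\le CN$. In particular, $\chi(\psi)\Psi\in W^{2,p}(O)$ for every smooth $\chi$.

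\smallskip\noindent{\it The strip and the cut-off.} We set
\begin{equation}\label{tq}
t=(\delta N)^{\frac p{2p-1}},\qquad q=\frac Nt=\delta^{-\frac p{2p-1}}N^{\frac{p-1}{2p-1}}\ge\delta^{-1/2}\ge2M+2,
\end{equation}
and we define the strip $E=E_0\cup\dots\cup E_n$ by
$$E_i=\{x\in\operatorname{supp}\Psi:\ |\psi(x)-c_i|<q\}.$$
Fix $\chi_0\in C_c^\infty(-1,1)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-\frac12,\frac12]$, and put
\begin{equation}\label{chi}
\chi(s)=1-\prod_{i=0}^n\Big(1-\chi_0\Big(\frac{s-c_i}q\Big)\Big).
\end{equation}
Then $0\le\chi\le1$, and $\chi=1$ on the required intervals. Moreover $|\chi'|\le C/q$, $|\chi''|\le C/q^2$, and $\chi(\psi)$, $\chi'(\psi)$, $\chi''(\psi)$ vanish on $\operatorname{supp}\Psi\setminus E$.

\smallskip\noindent{\it The velocity in the strip.} We claim that
\begin{equation}\label{strip}
\|u\|_{L^k(E)}\le CN\,t^{-1/k}\qquad\mbox{for }2\le k\le2p .
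\end{equation}
We integrate by parts, as in the usual proof of the Gagliardo-Nirenberg inequality. Let $T_i(s)=\max\{-q,\min\{s-c_i,q\}\}$, and fix $0\le\eta\in C_c^\infty(O)$ with $\eta=1$ on $\operatorname{supp}\Psi$. The field $\eta|u|^{k-2}\nabla\psi$ belongs to $W^{1,1}\cap L^{(2p)'}$, while $T_i(\psi)\in L^\infty\cap W^{1,2p}$. Since $|\nabla\psi|=|u|$ and $|T_i|\le q$,
\begin{align*}
\int_{E_i}|u|^k&\le\int_O\eta\,|u|^{k-2}\nabla\psi\cdot\nabla T_i(\psi)=-\int_OT_i(\psi)\,\nabla\cdot\big(\eta\,|u|^{k-2}\nabla\psi\big)\\
&\le Cq\int_O\big(|u|^{k-2}|\nabla u|+|u|^{k-1}\big)\le Cq\,N^{k-1}=C\,\frac{N^k}t .
\end{align*}
The last inequality follows from H\"older's inequality, because $(k-2)p'\le2p$ and $k-1\le2p$. Summing over $i$ gives \eqref{strip}.

\smallskip\noindent{\it The norm of the extension.} We have
\begin{equation}\label{Wform}
W=\chi(\psi)\nabla^\perp\Psi+\chi'(\psi)\Psi\,u .
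\end{equation}
As $\Psi$ is bounded, it follows that
$$|\nabla W|\le|\nabla^2\Psi|+C\,\mathbf 1_E\Big(\frac{|u||\nabla\Psi|}q+\frac{|\nabla u|}q+\frac{|u|^2}{q^2}\Big).$$
We use \eqref{strip} with $k=2p$, together with $\nabla\Psi\in L^{2p}(O)$ and $N/q=t$, and we obtain
$$\|\nabla W\|_{L^p(O)}\le C\big(1+t^{1-\frac1{2p}}+t+t^{2-\frac1p}\big)\le C\big(1+t^{2-\frac1p}\big)=C(1+\delta N).$$
Since $W$ has compact support in $O$, the first bound in \eqref{W} follows.

\smallskip\noindent{\it The convective term.} The second summand in \eqref{Wform} is parallel to $u$. Hence
$$u^\perp\cdot W=\chi(\psi)\,u\cdot\nabla\Psi,$$
and no derivative of the cut-off survives. By H\"older's inequality, \eqref{sigma} and \eqref{strip} with $k=m$,
\begin{align*}
\int_O|\omega\,u^\perp\cdot W|&\le\|\omega\|_{L^p(O)}\|u\|_{L^m(E)}\|\nabla\Psi\|_{L^r(O)}\\
&\le CN^2t^{-1/m}=C\delta^{-\frac p{m(2p-1)}}N^\sigma\le\frac C\delta N^\sigma .
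\end{align*}
This completes the proof of Theorem \ref{ext}.

\section{Proof of Theorem \ref{main}}\label{sec-main}

\subsection{The a priori bound}\label{apriori}

Let $u$ be a weak solution, extended by $A$ outside $\Omega$. Then $u$ and $A$ are compactly supported solenoidal fields in $W^{1,p}(\R^2)$. Therefore
$$u=\nabla^\perp\psi,\qquad A=\nabla^\perp\Psi,$$
with compactly supported $\psi,\Psi\in W^{2,p}(\R^2)$. Fix a rectangle $O$ containing $\overline\Omega\cup\operatorname{supp}\Psi$, and let $M=\max|\Psi|$.

The function $\psi-\Psi$ is constant on each component of $\R^2\setminus\overline\Omega$. By continuity it equals some constant $c_i$ on $\Gamma_i$, so that $|\psi-c_i|<M+1$ in a neighborhood of $\Gamma_i$. We apply Theorem \ref{ext} with these $c_i$. Then $\chi(\psi)=1$ near $\partial\Omega$, hence $W=A$ there and $u-W\in V(\Omega)$.

We take $\varphi=u-W$ in \eqref{weak}. By \eqref{lamb} and $u^\perp\cdot u=0$,
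\begin{equation}\label{energy}
\int_\Omega S(x,Du):Du=\int_\Omega S(x,Du):DW+\varrho\int_\Omega\omega\,u^\perp\cdot W+\langle f,u-W\rangle .
\end{equation}
Korn's inequality, applied to $u-A$, gives $N\le C(1+\|Du\|_{L^p(\Omega)})$. From \eqref{S1}, \eqref{W} and \eqref{energy} we then deduce
$$N^p\le C\Big(N^{p-1}(1+\delta N)+\frac\varrho\delta N^\sigma+N\Big),$$
where $C$ does not depend on $u$, $\varrho$ and $\delta$. We fix $\delta$ so small that $C\delta\le\frac12$. Since $N\ge1$ and $p-1<1<\sigma$, we are left with $N^p\le C(1+\varrho)N^\sigma$. As $\sigma<p$, this proves \eqref{bound}.

\subsection{Conclusion of the proof}\label{conclusion}

The test function used above depends nonlinearly on $u$ and is not available in a Galerkin scheme. We therefore argue by a fixed point.

Let $X=L^{2p'}(\Omega;\R^2)$. For $(\tau,z)\in[0,1]\times X$, let $u=\mathcal H(\tau,z)\in A+V(\Omega)$ solve
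\begin{equation}\label{aux}
\int_\Omega S(x,Du):D\varphi=\langle f,\varphi\rangle+\tau\varrho\int_\Omega z\otimes z:\nabla\varphi\qquad\forall\varphi\in V(\Omega).
\end{equation}
By \eqref{S1}, \eqref{S2}, Korn's inequality and the Browder-Minty Theorem \cite[Chapter 2]{Lions}, this solution exists and is unique. It stays bounded in $W^{1,p}(\Omega)$ when $z$ is bounded in $X$. Hence $\mathcal H$ maps bounded sets to relatively compact subsets of $X$.

To prove continuity, let $(\tau_j,z_j)\to(\tau,z)$. The right-hand sides of \eqref{aux} then converge strongly in $V(\Omega)'$. Along a subsequence, $u_j=\mathcal H(\tau_j,z_j)\rightharpoonup u$ in $W^{1,p}(\Omega)$ and $S(x,Du_j)\rightharpoonup\overline S$ in $L^{p'}(\Omega)$. Testing with $u_j-u$ gives $\int_\Omega S(x,Du_j):D(u_j-u)\to0$. By \eqref{S2},
\begin{equation}\label{minty}
\int_\Omega\big(\overline S-S(x,Z)\big):(Du-Z)\ge0
\end{equation}
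for all symmetric $Z\in L^p(\Omega)$. Taking $Z=Du-\varepsilon Y$, dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$, we find $\overline S=S(x,Du)$. Thus $u=\mathcal H(\tau,z)$, and by uniqueness the whole sequence converges to $u$ in $X$.

Finally, $\mathcal H(0,\cdot)$ is constant. By \eqref{lamb}, a fixed point of $\mathcal H(\tau,\cdot)$ is a weak solution to \eqref{pb} with $\tau\varrho$ in place of $\varrho$. By \eqref{bound}, all these fixed points lie in a bounded subset of $X$. The Leray-Schauder Theorem \cite[Theorem 11.6]{GT} yields a fixed point of $\mathcal H(1,\cdot)$, and Theorem \ref{main} is proved.

\section{Axisymmetric configuration}\label{sec-axi}

Let $G$ be the group of the orthogonal maps of $\R^3$ which fix every point of the $x_3$-axis. A vector field is $G$-invariant when it is axisymmetric and has no swirl. We denote by $d$ the distance from the axis and by $e$ the azimuthal unit vector, so that $K:=e_3\times x=d\,e$. For $p>9/5$ the embedding $W^{1,p}\subset L^{2p'}$ is compact also in three dimensions, and Definition \ref{def} is unchanged.

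\begin{theorem}\label{axi}
Let $\frac{9+\sqrt{33}}8<p<2$ and let $S=\mu(|D|)D$ satisfy \eqref{S1}--\eqref{S2}. Let $\Omega\subset\R^3$ be a bounded $G$-invariant Lipschitz domain. Let $a$ be Lipschitz, $G$-invariant and satisfy \eqref{flux}, and let $f=0$. Then \eqref{pb} admits a $G$-invariant weak solution for every $\varrho\ge0$.
\end{theorem}

\begin{proof}
Extending $a$ as in Section \ref{sec-bvp} and averaging over $G$, we find a $G$-invariant, solenoidal, compactly supported $A\in W^{1,4}(\R^3)\subset L^\infty(\R^3)$ with trace $a$. By uniqueness in \eqref{aux}, the map $\mathcal H$ preserves $G$-invariance. In view of Subsection \ref{conclusion}, it suffices to bound the $G$-invariant weak solutions, uniformly for bounded $\varrho$. Let $u$ be one of them, extended by $A$, and let $N=1+\|u\|_{W^{1,p}(\R^3)}$.

\smallskip\noindent{\it The extension.} The field $K\times u$ is curl free, because $u$ is solenoidal and axisymmetric. Hence
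$$\nabla\psi=K\times u,\qquad\nabla\Psi=K\times A,$$
where $\psi\in W^{2,p}(\R^3)$ is continuous, $\Psi$ is Lipschitz, and both have compact support. Note that $|\nabla\psi|=d|u|$, $u\cdot\nabla\psi=0$ and $A\cdot\nabla\psi+u\cdot\nabla\Psi=0$.

Again $\psi-\Psi=c_i$ on $\Gamma_i$. We take $M=\max|\Psi|$, we define $t,q,\chi$ by \eqref{tq}--\eqref{chi}, and we put
$$W=\chi(\psi)A+\chi'(\psi)\Psi\,u .$$
By the above identities $W$ is solenoidal, and it equals $A$ near $\partial\Omega$. Let $E$ be the set of the points of a fixed large ball at which $|\psi-c_i|<q$ for some $i$.

\smallskip\noindent{\it The estimates.} Since $p<2$, Hardy's inequality in the horizontal planes gives $\|u/d\|_{L^p}\le CN$. In particular $e\times u\in W^{1,p}(\R^3)$. We have $(e\times u)\cdot\nabla\psi=d|u|^2$, so the integration by parts of Section \ref{sec-ext} yields
\begin{equation}\label{strip3}
\int_Ed\,|u|^k\le Cq\int_{\R^3}|u|^{k-2}\Big(|\nabla u|+\frac{|u|}d\Big)\le C\,\frac{N^k}t\qquad(2\le k\le2p).
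\end{equation}
Here we used that $(k-2)p'\le2p\le\frac{3p}{3-p}$. Next,
$$|\nabla W|\le|\nabla A|+C\,\mathbf 1_E\Big(\frac{d|u|}q+\frac{|\nabla u|}q+\frac{d|u|^2}{q^2}\Big).$$
As $d$ is bounded on $E$, \eqref{strip3} with $k=2p$ gives $\|W\|_{W^{1,p}}\le C(1+\delta N)$ as before.

Since $(p'-1)p'\le\frac{3p}{3-p}$, we also have
$$\int_{\R^3}\frac{|u|^{p'}}d\le\Big\|\frac ud\Big\|_{L^p}\|u\|^{p'-1}_{L^{(p'-1)p'}}\le CN^{p'}.$$
By the Cauchy-Schwarz inequality and \eqref{strip3} with $k=p'$, we get $\|u\|_{L^{p'}(E)}\le CNt^{-1/(2p')}$. The vector $\omega u^\perp$ is now replaced by $(\operatorname{curl}u)\times u$, which is still orthogonal to $u$. Therefore
$$\int_\Omega\big|\big((\operatorname{curl}u)\times u\big)\cdot W\big|\le CN^2t^{-\frac1{2p'}}\le\frac C\delta\,N^{\frac{7p-3}{4p-2}} .$$
The last exponent is less than $p$ because $4p^2-9p+3>0$. The bound on $N$ follows as in Subsection \ref{apriori}.
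\end{proof}

\section{Unbounded channels}\label{sec-channel}

We return to the plane and take $f=0$. If $\Omega$ is unbounded, a weak solution is a solenoidal field which is of class $W^{1,p}$ on bounded parts of $\Omega$, vanishes on $\partial\Omega$, and satisfies \eqref{weak} for all solenoidal $\varphi\in W^{1,p}$ with compact support in $\Omega$. We obtain such fields as limits of solutions in bounded domains, by means of the following standard fact.

\begin{proposition}\label{stab}
Let $U$ be a disk. Let $u_j$ be solenoidal fields satisfying \eqref{weak}, with $f=0$, for all $\varphi\in V(U)$. If $u_j\rightharpoonup u$ in $W^{1,p}(U)$, then $S(x,Du_j)\rightharpoonup S(x,Du)$ in $L^{p'}(U)$ and $u_j\otimes u_j\to u\otimes u$ in $L^{p'}(U)$.
\end{proposition}

\begin{proof}
The stream functions with zero mean satisfy $\psi_j\to\psi$ in $W^{1,2p'}(U)$, which gives the second claim. For $0\le\eta\in C_c^\infty(U)$, we test with $\varphi_j=\nabla^\perp(\eta(\psi_j-\psi))$. We have $\varphi_j\rightharpoonup0$ in $W^{1,p}(U)$ and $D\varphi_j-\eta D(u_j-u)\to0$ in $L^p(U)$. Hence $\int_U\eta\,S(x,Du_j):D(u_j-u)\to0$. This gives \eqref{minty} with the weight $\eta$, and we conclude as there.
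\end{proof}

Let $\Pi=\R\times(-H,H)$. Let $B\subset\Pi$ be the union of finitely many disjoint closed bodies, each bounded by a Lipschitz Jordan curve.

\begin{theorem}\label{channel}
Assume \eqref{range} and \eqref{S1}--\eqref{S2}. For all $\varrho\ge0$ and $Q\in\R$ there exists a weak solution in $\Omega=\Pi\setminus B$ which has flux $Q$ through the cross-sections and satisfies
$$\sup_{s\in\R}\|u\|_{W^{1,p}(\Omega\cap\{|x_1-s|<1\})}<\infty .$$
\end{theorem}

\begin{proof}
In this proof the constants may depend on $\varrho$ and $Q$.

\smallskip\noindent{\it Truncated problems.} Choose $L,\varepsilon>0$ such that $B\subset\{|x_1|<L/4,\ x_2<H-\varepsilon\}$ and $\varepsilon<H$. Let $\Psi=\Psi(x_2)$ be smooth and monotone, with $\Psi=0$ for $x_2\le H-\varepsilon$ and $\Psi=-Q$ for $x_2\ge H-\varepsilon/2$. The field $A=\nabla^\perp\Psi$ has flux $Q$ and vanishes near $\partial\Omega$.

For an integer $J\ge1$, Theorem \ref{main} gives a solution $u$ in $\Omega_J=\Omega\cap\{|x_1|<JL\}$ with boundary values $A$. We extend it by $A$ to $\R^2$. Its stream function $\psi$ can be chosen equal to $\Psi$ outside the rectangle $\Pi\cap\{|x_1|<JL\}$, and it is constant on each body. For $j,k\in\mathbb Z$ we put
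\begin{gather*}
e_j=1+\int_{(jL,(j+1)L)\times\R}|Du|^p,\qquad N_k=1+\|u\|_{W^{1,p}(O_k)},\\
O_k=\big((k-2)L,(k+2)L\big)\times(-H-1,H+1).
\end{gather*}
Since $u$ and $\psi$ vanish for $x_2<-H$, the Korn and Sobolev inequalities give
\begin{equation}\label{korn}
N_k^p\le C(e_{k-2}+\dots+e_{k+1}),\qquad\sup_{O_k}|\psi|\le CN_k .
\end{equation}

\smallskip\noindent{\it A local energy inequality.} Take $0\le\theta\in C_c^\infty(-L,L)$ with $\theta=1$ on $[-\frac L4,\frac L4]$, such that the functions $\theta_k=\theta(x_1-kL)$ sum to $1$. Multiply $\theta_k\Psi$ by a fixed cut-off in $x_2$ which equals $1$ near $[-H,H]$, so that the product has compact support in $O_k$. We apply Theorem \ref{ext} to this product, with $r=\infty$, $M=|Q|$ and the single level $c_0=0$. We obtain fields $W_k$ which satisfy \eqref{W} with $N=N_k$ and with a constant independent of $k$.

For integers $\alpha<\beta$, let
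$$\zeta=\sum_{k=\alpha}^\beta\theta_k,\qquad\varphi=\nabla^\perp(\zeta\psi)-\sum_{k=\alpha}^\beta W_k .$$
Near $\partial\Omega_J$ we have $\varphi=\nabla^\perp(\zeta(\psi-\Psi))$. This field vanishes outside $\Omega_J$, because $\zeta$ is constant near $B$. Hence $\varphi\in V(\Omega_J)$, and we use it in \eqref{weak}.

The terms containing derivatives of $\zeta$ are supported in $O_\alpha\cup O_\beta$. By \eqref{korn} they are bounded by $C(N_\alpha^3+N_\beta^3)$. By \eqref{lamb}, \eqref{W} and Young's inequality,
$$\int_{\Omega_J}\zeta\,S(x,Du):Du\le C(N_\alpha^3+N_\beta^3)+\sum_{k=\alpha}^\beta\big(C\delta N_k^p+C_\delta\big).$$
Note that $\zeta=1$ for $\alpha L\le x_1\le\beta L$, and that $Du=DA$ outside $\Omega_J$. Using \eqref{S1} and \eqref{korn}, and fixing $\delta$ small, we arrive at
\begin{equation}\label{sv}
\sum_{j=\alpha}^{\beta-1}e_j\le C(\beta-\alpha)+C\Big(\sum_{j=\alpha-2}^{\alpha+1}e_j+\sum_{j=\beta-2}^{\beta+1}e_j\Big)^{3/p}.
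\end{equation}

\smallskip\noindent{\it Uniform bounds.} We conclude with the comparison argument of \cite{LS}. Fix $i\in\mathbb Z$ and let $y_l=\sum_{j=i-4l}^{i+4l-1}e_j$ for $l\ge1$. With $\alpha=i-4l-2$ and $\beta=i+4l+2$, \eqref{sv} gives
\begin{equation}\label{rec}
y_l\le C_1l+C_1(y_{l+1}-y_l)^{3/p},
\end{equation}
where $C_1$ does not depend on $i,l,J$. For large $l$ the difference $y_{l+1}-y_l$ is a constant determined by $A$. Enlarging $C_1$, we may assume that this constant is at most $2C_1$. We claim that
\begin{equation}\label{ind}
y_l\le2C_1l+C_1(2C_1)^{3/p}\qquad\forall l\ge1 .
\end{equation}
By \eqref{rec}, the inequality in \eqref{ind} holds whenever $y_{l+1}-y_l\le2C_1$, and in particular for large $l$. If it held for $l+1$ and failed for $l$, we would have $y_{l+1}-y_l<2C_1$, a contradiction. This proves \eqref{ind}.

Taking $l=1$, we see that $e_i$ is bounded uniformly in $i$ and $J$. By \eqref{korn} and Proposition \ref{stab}, a subsequence converges to a weak solution as $J\to\infty$. The bounds and the flux are preserved in the limit.
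\end{proof}

\section{An application: flow past an obstacle at any Reynolds number}\label{sec-obstacle}

Let $B\subset\R^2$ be a finite union of bodies as in Section \ref{sec-channel}, and let $\Omega=\R^2\setminus B$. We assume that
\begin{equation}\label{S3}
S(x,D):D\ge\nu|D|^p,
\end{equation}
which holds for the power law. As for the lift in \cite{BG}, we write the force $\mathcal F$ exerted by the fluid on $B$ as a volume integral. For $\xi\in\R^2$,
\begin{equation}\label{force}
\mathcal F\cdot\xi=-\int_\Omega S(x,Du):Dw-\varrho\int_\Omega(u\cdot\nabla u)\cdot w ,
\end{equation}
where $w\in W^{1,p}(\R^2)$ is solenoidal, has compact support and equals $\xi$ near $B$. By \eqref{weak}, the right-hand side does not depend on the choice of $w$.

\begin{theorem}\label{obstacle}
Assume \eqref{range}, \eqref{S1}--\eqref{S2} and \eqref{S3}, and let $\gamma=\frac{2p-1}{2p^2-4p+1}$. For all $\varrho\ge0$ and $u_\infty\in\R^2$ there exists a weak solution in $\Omega$ such that
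\begin{equation}\label{extb}
\|\nabla u\|_{L^p(\Omega)}+\|u-u_\infty\|_{L^{p^*}(\Omega)}\le C(1+\varrho)^\gamma,\qquad|\mathcal F|\le C(1+\varrho)^{p\gamma},
\end{equation}
with $C$ independent of $\varrho$. Moreover,
\begin{equation}\label{decay}
\int_0^{2\pi}|u(s\cos\vartheta,s\sin\vartheta)-u_\infty|^p\,d\vartheta=O(s^{p-2})\qquad\mbox{as }s\to\infty .
\end{equation}
\end{theorem}

\begin{proof}
Fix a rectangle $O\supset B$ and a function $\theta\in C_c^\infty(O)$ equal to $1$ near $B$. For large $R$, Theorem \ref{main} gives a solution $u$ in $\Omega_R=\Omega\cap\{|x|<R\}$ with $u=0$ on $\partial B$ and $u=u_\infty$ for $|x|=R$. We extend it by $0$ in $B$ and by $u_\infty$ for $|x|>R$.

The field $v=u-u_\infty$ has compact support. Since $p<2$, the Korn and Sobolev inequalities in $\R^2$ give
\begin{equation}\label{sob}
\|v\|_{L^{p^*}(\R^2)}+\|\nabla v\|_{L^p(\R^2)}\le C\|Du\|_{L^p(\Omega_R)},
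\end{equation}
with $C$ independent of $R$. In particular, $N=1+\|u\|_{W^{1,p}(O)}\le C(1+\|Du\|_{L^p(\Omega_R)})$.

The stream function $\psi$ of $u$ takes a constant value $c_i$ on each body. Let $\psi_\infty$ be linear, with $\nabla^\perp\psi_\infty=u_\infty$. We apply Theorem \ref{ext} to $\Psi=\theta\psi_\infty$, with these $c_i$, $M=0$ and $r=\infty$, so that $p-\sigma=1/\gamma$. Then $W=u_\infty$ near $B$, and $v+W\in V(\Omega_R)$.

Since $\omega v^\perp=\nabla\cdot(v\otimes v)-\frac12\nabla|v|^2$ and $v$ has compact support,
$$\int_{\Omega_R}\omega\,u^\perp\cdot v=\int_{\R^2}\omega\,u_\infty^\perp\cdot v=-u_\infty\cdot\int_{\R^2}\omega\,v^\perp=0 .$$
Testing \eqref{weak} with $v+W$, and using \eqref{S1}, \eqref{S3} and \eqref{W}, we thus find
$$\nu\|Du\|_{L^p(\Omega_R)}^p\le CN^{p-1}(1+\delta N)+\frac{C\varrho}\delta N^\sigma .$$
For a small fixed $\delta$, this and \eqref{sob} give the first bound in \eqref{extb}, uniformly in $R$. Integrating along rays and using H\"older's inequality, we also obtain
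$$\int_0^{2\pi}|v(s\cos\vartheta,s\sin\vartheta)|^p\,d\vartheta\le Cs^{p-2}\|\nabla v\|^p_{L^p(\R^2)} .$$
By Proposition \ref{stab}, a subsequence converges to a weak solution as $R\to\infty$. This solution inherits \eqref{decay} and the first bound in \eqref{extb}.

Finally, we apply Theorem \ref{ext} to the limit solution, with a unit vector $\xi$ in place of $u_\infty$ and with $\delta=\frac14$. We use the resulting field as $w$ in \eqref{force}. The last equality in \eqref{lamb} remains valid for $w$, because $u$ vanishes in $B$. Therefore
$$|\mathcal F|\le C(N^p+\varrho N^\sigma)\le C(1+\varrho)^{p\gamma}. \qedhere$$
\end{proof}

Thus, in the range \eqref{range}, a power-law fluid has a steady flow past any such obstacle, with the prescribed velocity at infinity in the sense of \eqref{extb}--\eqref{decay}, however large the Reynolds number is. For this flow, drag and lift grow at most polynomially with the Reynolds number.

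\begin{thebibliography}{99}

\bibitem{Amick} C.J. Amick, \emph{Existence of solutions to the nonhomogeneous steady Navier-Stokes equations}, Indiana Univ. Math. J. 33 (1984), 817--830.

\bibitem{BM} E. Blavier, A. Mikeli\'c, \emph{On the stationary quasi-Newtonian flow obeying a power-law}, Math. Methods Appl. Sci. 18 (1995), 927--948.

\bibitem{BG} E. Bocchi, F. Gazzola, \emph{Asymmetric equilibrium configurations of a body immersed in a 2D laminar flow}, arXiv:2304.01180.

\bibitem{DS} G.J. Dias, M.M. Santos, \emph{Steady flow for shear thickening fluids with arbitrary fluxes}, J. Differential Equations 252 (2012), 3873--3898.

\bibitem{FMS} J. Frehse, J. M\'alek, M. Steinhauer, \emph{On analysis of steady flows of fluids with shear-dependent viscosity based on the Lipschitz truncation method}, SIAM J. Math. Anal. 34 (2003), 1064--1083.

\bibitem{Galdi} G.P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

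\bibitem{GG} G.P. Galdi, C.R. Grisanti, \emph{Existence and regularity of steady flows for shear-thinning liquids in exterior two-dimensional domains}, Arch. Ration. Mech. Anal. 200 (2011), 533--559.

\bibitem{GKRS} F. Gazzola, M. Korobkov, X. Ren, G. Sperone, \emph{The steady Navier-Stokes equations in a system of unbounded channels with sources and sinks}, arXiv:2505.14642.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GKR} J. Guillod, M. Korobkov, X. Ren, \emph{Existence and uniqueness for plane stationary Navier-Stokes flows with compactly supported force}, Comm. Math. Phys. 397 (2023), 729--762.

\bibitem{JR} J. Je\ss berger, M. R\r{u}\v{z}i\v{c}ka, \emph{Existence of weak solutions for inhomogeneous generalized Navier-Stokes equations}, Nonlinear Anal. 212 (2021), 112538.

\bibitem{KPR} M.V. Korobkov, K. Pileckas, R. Russo, \emph{Solution of Leray's problem for stationary Navier-Stokes equations in plane and axially symmetric spatial domains}, Ann. of Math. 181 (2015), 769--807.

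\bibitem{KR} M. Korobkov, X. Ren, \emph{Leray's plane stationary solutions at small Reynolds numbers}, J. Math. Pures Appl. 158 (2022), 71--89.

\bibitem{LS} O.A. Ladyzhenskaya, V.A. Solonnikov, \emph{Determination of solutions of boundary value problems for stationary Stokes and Navier-Stokes equations having an unbounded Dirichlet integral}, Zap. Nauchn. Sem. LOMI 96 (1980), 117--160.

\bibitem{Lan} M. Lanzend\"orfer, \emph{On steady inner flows of an incompressible fluid with the viscosity depending on the pressure and the shear rate}, Nonlinear Anal. Real World Appl. 10 (2009), 1943--1954.

\bibitem{Leray} J. Leray, \emph{\'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique}, J. Math. Pures Appl. 12 (1933), 1--82.

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

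\bibitem{Sin} C. Sin, \emph{The existence of weak solutions for steady flow of electrorheological fluids with nonhomogeneous Dirichlet boundary condition}, Nonlinear Anal. 163 (2017), 146--162.

\bibitem{Zhang} Z. Zhang, \emph{Leray's problem for the stationary Navier-Stokes equations with low-regularity data in planar and three-dimensional axisymmetric Lipschitz domains}, arXiv:2611.29707.

\end{thebibliography}

\end{document}
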